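# Quantized edge moments in stacked nanographite at every interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mean-field calculations suggest that the A-B stacking favors magnetism in zigzag nanographite and that the A-A stacking suppresses it. We prove a stacking rule for the half-filled Hubbard model itself. In a staggered field $B$, each side face of a stack of large hexagonal flakes carries spin $\pm w/6$ per edge period. Here $w=N$ for $N$ layers in the A-B stacking, and $w=0$ or $1$ in the A-A stacking. The value does not depend on the repulsion $U\ge0$, the interlayer hopping or the field. It persists as $B\to0$, provided $B\gg(\log n)/n$ for flakes of side $n$. The rule is an instance of a local form of Lieb's theorem, which we prove for flakes of any shape. We also show that the zero-field nonlinear staggered susceptibility per atom of the A-B stack diverges with the flake size.

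## I. Introduction

The magnetism of nanographite [1] is usually traced to the states localized at zigzag edges [2,3]. Harigaya [4] applied the unrestricted Hartree-Fock method to stacks of hexagonal flakes with 24 atoms. He found an antiferromagnetic solution with edge moments in the A-B stacking for $U\gtrsim2t$, and none in the A-A stacking. As the layers slide, the moment jumps at a shift of half a bond length.

Later work treated open shells [5] and larger hexagons [6] in mean-field theory, counted the edge states of noninteracting multilayers [7], and tested the approximation numerically [8]. Lieb's theorem [9] is exact, but it gives a singlet for both stackings of hexagons. To our knowledge, the edge moment of the interacting model has not been determined rigorously.

In this paper, we determine it for large flakes and for every sequence of A-A and A-B contacts. As usual for spontaneous moments, we apply a symmetry-breaking field and remove it after, or together with, the limit of large size.

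The main finding is that the moment of a side face is exactly quantized. Each layer contributes spin $1/6$ per edge period. The contributions add across an A-B contact and cancel across an A-A contact. There is no threshold in $U$, and the interlayer hopping need not be weak.

Two earlier ideas are essential. One is the field-induced gap of Rayudu, Misawa, Zhao and Takahashi [10]. The other is that the boundary charge of an insulator is governed by its polarization [11], which rotation symmetry quantizes [12,13]. Those polarization results assume a gap and fix the charge modulo integers. Here no gap is assumed, the value itself is obtained, and the error is uniform in $U$ and controlled as $B\to0$.

Section II gives the model. Section III states the stacking rule, and Sec. IV proves it together with the local Lieb theorem. Section V derives a zero-field consequence. Section VI summarizes the results and their limits.

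## II. Model

We take the bond length as the unit of length. Let $e_1,e_2,e_3$ be unit vectors in the plane at mutual angles of $120^\circ$. Let $P_0$ be the lattice generated by their differences, and put $P_k=P_0+ke_1$, with $k$ modulo 3. Layer $j=1,\dots,N$ lies at height $j$ and has its atoms on $P_{k_j}\cup P_{k_j+1}$. We write $\mathcal G$ for the set of all atoms, and $\bar x$ for the projection of $x$ onto the plane.

Bonds are the pairs of atoms at distance 1. The hopping $t_{xy}$ is a real number $t$ within a layer and a real number $\gamma$ between layers. The true interlayer distance enters only through $\gamma$. We choose the unit of energy so that $\max(|t|,|\gamma|)=1$.

The contact between layers $j$ and $j+1$ is of A-A type if $k_{j+1}=k_j$, and of A-B type otherwise. Put $\eta_1=1$ and

$$
\eta_{j+1}=\begin{cases}-\eta_j&\text{(A-A)},\\ \ \ \eta_j&\text{(A-B)},\end{cases}\qquad w=\sum_{j=1}^N\eta_j .
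$$

In layer $j$, set $\varepsilon_x=\eta_j$ on $P_{k_j}$ and $\varepsilon_x=-\eta_j$ on $P_{k_j+1}$. Every bond then joins atoms of opposite sign.

For finite $\Lambda\subset\mathcal G$, $U\ge0$ and $B>0$, we consider

$$
H=-\sum_{\langle xy\rangle\subset\Lambda}t_{xy}K_{xy}+U\sum_{x}(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)-B\sum_x\varepsilon_xS_x \tag{1}
$$

on the Fock space. Here $K_{xy}=\sum_s(c^\dagger_{xs}c_{ys}+{\rm h.c.})$ and $S_x=(n_{x\uparrow}-n_{x\downarrow})/2$. The field pattern is dictated by the model, since for $U>0$ the zero-field spin correlations have the sign $\varepsilon_x\varepsilon_y$ [14].

Brackets denote ground-state averages, and

$$
\xi=\max(1,1/B).
$$

The letters $C,c$ denote positive absolute constants that may change from line to line. In particular, they do not depend on $U$, $\gamma$, $N$ or the stacking.

We use the following theorem of Ref. [10]. Take finitely many fermion modes with occupation numbers $p_i$. Let $H'$ be the sum of a Hermitian quadratic pairing term and $-\sum_{i<j} U_{ij}(p_i-\frac12)(p_j-\frac12)$, with $U_{ij}\ge0$. Then for $\kappa>0$, the operator $H'+\kappa\sum_i p_i$ has a gap of at least $\kappa/8$ above its ground state.

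**Lemma 1.** *For arbitrary real amplitudes on the bonds, the ground state of (1) is unique and half filled. The gap is at least $B/16$, and $\sum_x\langle S_x\rangle=\frac12\sum_x\varepsilon_x$.*

*Proof.* As in Ref. [10], make the particle-hole transformation whose new occupation numbers are

$$
p_{x1}=\tfrac12-\varepsilon_x(n_{x\uparrow}-\tfrac12),\qquad p_{x2}=\tfrac12+\varepsilon_x(n_{x\downarrow}-\tfrac12). \tag{2}
$$

The hopping becomes a pairing term, and the interaction becomes $-U\sum_x(p_{x1}-\frac12)(p_{x2}-\frac12)$. Also $\varepsilon_xS_x=(1-p_{x1}-p_{x2})/2$, so the theorem applies with $\kappa=B/2$.

The gap stays open for all $B>0$. By continuity, the multiplicity, particle number and value of $\sum_x S_x$ of the lowest level are constant. For large $B$ they are those of the Néel state $p\equiv0$. ∎

We measure the deviation from the Néel state by

$$
D_x^\Lambda=\langle S_x\rangle-\varepsilon_x/2\quad(x\in\Lambda),\qquad D_x^\Lambda=0\quad(x\notin\Lambda).
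$$

Lemma 1 says that $\sum_xD_x^\Lambda=0$. The next lemma is the standard passage from a gap to locality [15,16]. We prove it to display the dependence on $B$ and $U$.

**Lemma 2.**

*(a) $|D_x^{\Lambda\cup\{y\}}-D_x^\Lambda|\le C\xi e^{-c|x-y|/\xi}$.*

*(b) If $\Lambda$ and $\Lambda'$ coincide within distance $r$ of $x$, then $|D_x^\Lambda-D_x^{\Lambda'}|\le C\xi^4e^{-cr/\xi}$.*

*Proof.* Allow arbitrary amplitudes $|t_b|\le1$. We first show that a bond $b$ at distance $r$ from $x$ obeys

$$
|\partial\langle S_x\rangle/\partial t_b|\le C\xi e^{-cr/\xi}. \tag{3}
$$

Let $\Pi$ be the spectral measure of the excitation energy, and put $\sigma(dE)={\rm Re}\langle S_x\Pi(dE)K_b\rangle$ for $E>0$. This measure has total variation at most 1 and is supported in $E\ge g=1/(16\xi)$. First-order perturbation theory gives $\partial\langle S_x\rangle/\partial t_b=2\int\sigma(dE)/E$. This proves (3) for $r=0$.

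For $r>0$, let $\phi(s)=\langle[e^{iHs}S_xe^{-iHs},K_b]\rangle$. Then $\phi(s)-\phi(-s)=-4i\int\sin(Es)\,\sigma(dE)$. For $\alpha>0$, integration by parts gives

$$
\int_0^\infty{\rm erfc}(\sqrt\alpha s)\sin(Es)\,ds=\frac{1-e^{-E^2/4\alpha}}{E}.
$$

Hence

$$
\int\frac{\sigma(dE)}E=\frac i4\int_0^\infty{\rm erfc}(\sqrt\alpha s)[\phi(s)-\phi(-s)]\,ds+\int\frac{e^{-E^2/4\alpha}}E\,\sigma(dE).
$$

The Lieb-Robinson bound for even fermionic operators [17] gives $|\phi(s)|\le Ce^{v|s|-r}$, with an absolute constant $v$. The onsite terms do not enter, because in the interaction picture they change neither the support nor the norm of a hopping term.

Take $s_0=r/2v$ and $\alpha=g/2s_0$. The range $s\le s_0$ contributes at most $Ce^{-r/2}$. For $s>s_0$ we use $|\phi|\le2$ and ${\rm erfc}(\sqrt\alpha s)\le e^{-\alpha s^2}$. That range and the last integral each contribute at most $g^{-1}e^{-gs_0/2}$. This proves (3).

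An atom with all its bonds switched off decouples and has $D_x=0$, so removing atoms is the same as switching off their bonds. We now integrate (3) along the linear interpolation of the amplitudes. In (a), at most five bonds change. In (b), all the bonds that change are at distance at least $r-1$ from $x$. A ball of radius $r'$ meets at most $C(1+r')^3$ bonds, so the sum over them costs a factor $C\xi^3$. ∎

By (b), $D_x^\Lambda$ is also defined for infinite $\Lambda$, as a limit that does not depend on the exhausting sequence. Both bounds remain valid.

## III. Magnetic moment per layer and per face

Let $o_j$ be the one point of $\{0,e_1,-e_1\}$ that lies in $P_{k_j+2}$. It is a ring center of layer $j$. The hexagonal stack $\Lambda_n$ consists of the atoms that satisfy, in each layer $j$,

$$
(\bar x-o_j)\cdot e\le(3n-1)/2\qquad\text{for all }e\in\{\pm e_1,\pm e_2,\pm e_3\}. \tag{4}
$$

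Each layer has $6n^2$ atoms and six zigzag edges. The flake of Ref. [4] has $n=2$.

First, we consider the quantity reported in Ref. [4], the net moment $\mu_j=\sum_{x\in\text{layer }j}\langle S_x\rangle$.

**Proposition 1.** *In the A-A stack, every $\mu_j$ vanishes. In the A-B stack with $k_{j+2}=k_j$, $N\ge2$ and $\gamma\ne0$, the $\mu_j$ alternate in sign for large $B$. Each of them is nonzero for all $B>0$ outside a discrete set.*

*Proof.* In the A-A stack, a rotation by $60^\circ$ combined with a spin flip preserves $H$ and reverses $\mu_j$. The ground state is unique, so $\mu_j=0$.

In the A-B stack, perturbation theory about the Néel state gives

$$
D_x=-\varepsilon_x\sum_yt_{xy}^2/(U+B)^2+O(B^{-3}).
$$

Each layer has $\sum\varepsilon_x=0$, and its own bonds cancel in the sum of $D_x$ over the layer. Its interlayer bonds all end on atoms of one sign, and that sign alternates with $j$. This gives the alternation. Finally, $\mu_j$ is real analytic in $B>0$ by Lemma 1, so its zeros are isolated. ∎

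Thus the layer moment of the A-A stack vanishes by symmetry, and its value in the A-B stack depends on the parameters. The moment of a side face behaves differently.

Fix a face with outward normal $e$, and let $\zeta(x)=3n/2-\bar x\cdot e$ be the depth below it. The six lines $\zeta=0$ bound a regular hexagon of side $\sqrt3\,n$. A *column* $\mathcal C$ consists of the atoms of $\mathcal G$, in all layers, whose coordinate along the face lies in a half-open interval of length $\sqrt3$. This is one edge period. We call the column *$R$-admissible* if the interval lies on that side of the hexagon, at distance at least $3R$ from both ends.

To separate the edge from the bulk, we average the cutoff over one lattice period in depth. Let $h(\zeta)$ equal 1 for $\zeta\le R$, equal 0 for $\zeta\ge R+\frac32$, and be linear in between. Put

$$
M(\mathcal C)=\sum_{x\in\mathcal C\cap\Lambda_n}h(\zeta(x))\langle S_x\rangle .
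$$

**Theorem 1 (stacking rule).** *For every stacking sequence, all $U\ge0$, $B>0$ and $R\ge3$, and every $R$-admissible column,*

$$
\Big|M(\mathcal C)\mp\frac w6\Big|\le CN\xi^8e^{-cR/\xi}. \tag{5}
$$

*The upper sign holds on the faces with outward normal $e_i$, and the lower sign on those with outward normal $-e_i$.*

The proof is given in Sec. IV. If we let $n\to\infty$, then $R\to\infty$, and finally $B\to0$, we obtain the spontaneous moment $\pm w/6$ per period.

The limits can also be taken together. For $n\ge2$ and $\xi\le n$, choose

$$
R=C_0\,\xi\log n, \tag{6}
$$

with an absolute constant $C_0$ so large that $R\ge3$ and the right side of (5) is at most $N/(18n^2)$. Each face has between $n-4R$ and $n$ disjoint admissible columns. When $Bn/\log n\to\infty$, the six faces therefore carry the alternating moments $\pm wn/6+o(Nn)$.

In the A-B stacking $w=N$, so the face moment grows with the area of the face. This holds for Bernal, rhombohedral and faulted sequences alike. In the A-A stacking it is zero for even $N$, and it is that of a single layer for odd $N$.

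Next, we consider the sliding studied in Ref. [4]. Start from the A-A stack, shift every second layer by $de_1$ with $0\le d\le1$, and keep only the shortest interlayer pairs. The two candidate families of pairs have horizontal separations $d$ and $1-d$. The hopping graph is therefore the A-A graph for $d<\frac12$ and the A-B graph for $d>\frac12$, and the sign pattern $\varepsilon$ changes with it.

By Theorem 1, the face moment per period is constant on each interval, however the hopping depends on distance. At $d=\frac12$ it jumps from $0$ or $\frac16$ to $N/6$, for every $U$. This is the position of the discontinuity in Ref. [4].

At $U=0$, a zigzag edge supports one third of an edge state per period [3], and these states survive A-B stacking [7]. The value $1/6$ equals this count times spin $\frac12$. Theorem 1 shows that interactions of any strength leave it unchanged.

## IV. Local magnetic polarization

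Lieb's theorem equates the total spin with half the total sublattice imbalance. In this section, we show that the equality also holds locally, after averaging with a slowly varying weight. For $y\in\Lambda$, let $r_y$ be the distance from $y$ to $\mathcal G\setminus\Lambda$.

**Theorem 2 (local Lieb theorem).** *For every finite $\Lambda\subset\mathcal G$ and every $f\in C^2(\mathbb R^2)$,*

$$
\Big|\sum_{x\in\Lambda}f(\bar x)\Big(\langle S_x\rangle-\frac{\varepsilon_x}2\Big)\Big|
\le C\xi^8\Big(\|\nabla f\|_\infty\sum_{y\in\Lambda}e^{-cr_y/\xi}+\|\nabla^2f\|_\infty|\Lambda|\Big).
$$

The choice $f=1$ gives the sum rule of Lemma 1. For $\Lambda_n$ and a weight varying on the scale $n$, the error is $O(N\xi^9)$, while a face moment is of order $wn$. No regularity of the boundary is required.

Both theorems rest on a decomposition of $D^\Lambda$ into localized pieces of zero total spin. We add the atoms in random order, as in the construction of the Shapley value [18]. Give the atoms of $\mathcal G$ independent labels, uniform on $[0,1]$. For $y\in\Lambda$, let $\Lambda_{<y}$ be the set of atoms of $\Lambda$ whose label is smaller than that of $y$. Define

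$$
u_y^\Lambda(x)=\mathbb E\big[D_x^{\Lambda_{<y}\cup\{y\}}-D_x^{\Lambda_{<y}}\big].
$$

**Lemma 3.** *For finite or infinite $\Lambda$, the following hold.*

*(i) $|u_y^\Lambda(x)|\le C\xi e^{-c|x-y|/\xi}$.*

*(ii) If $\Lambda$ and $\Lambda'$ coincide within distance $r$ of $y$, then*

$$
|u_y^\Lambda(x)-u_y^{\Lambda'}(x)|\le C\xi^4e^{-c(r+|x-y|)/\xi}.
$$

*(iii) $D_x^\Lambda=\sum_{y\in\Lambda}u_y^\Lambda(x)$ and $\sum_xu_y^\Lambda(x)=0$.*

*(iv) $\sum_xu_y^{\mathcal G}(x)(\bar x-\bar y)=0$.*

*Proof.* Part (i) follows from Lemma 2(a).

For (ii), use the same labels in both sets. If $|x-y|\le r/2$, apply Lemma 2(b) with radius $r/2$. Otherwise apply (i) to each term.

For finite $\Lambda$, the first identity in (iii) is a telescoping sum and the second follows from Lemma 1. For infinite $\Lambda$, use (i), (ii) and dominated convergence.

For (iv), rotate by $120^\circ$ about the vertical line through $y$. This maps each $P_k$ to itself. It therefore preserves $\mathcal G$, the hopping, the signs and the law of the labels. The vector in (iv) is invariant under the rotation, so it is zero. ∎

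*Proof of Theorem 2.* By (iii),

$$
\sum_xf(\bar x)D_x^\Lambda=\sum_{y\in\Lambda}\sum_xu_y^\Lambda(x)\,[f(\bar x)-f(\bar y)].
$$

Expand the bracket to first order at $\bar y$. By (i), the remainder contributes at most $C\xi^6\|\nabla^2f\|_\infty$ for each $y$. The linear term is $\nabla f(\bar y)\cdot\sum_xu_y^\Lambda(x)(\bar x-\bar y)$. By (iv), and by (ii) with $\Lambda'=\mathcal G$, this is at most $C\xi^8e^{-cr_y/\xi}\|\nabla f\|_\infty$ in modulus. Summing over $y$ completes the proof. ∎

*Proof of Theorem 1.* Write $h_x=h(\zeta(x))$, and call an error *negligible* if it is at most $CN\xi^8e^{-cR/\xi}$. For all real $s$ and $a$,

$$
\sum_{k\in\mathbb Z}\big[h(s+\tfrac32k+a)-h(s+\tfrac32k)\big]=-\tfrac23a. \tag{7}
$$

Indeed, the left side vanishes at $a=0$ and has derivative $-\frac23$ almost everywhere. All its terms have the same sign.

*Step 1: reduction to a half-space.* Let $\Lambda_+$ be defined by imposing (4) only for the chosen normal $e$. Consider $x\in\mathcal C\cap\Lambda_+$ with $h_x>0$, at distance $s\ge3R$ along the face from a corner. Its depth below the adjacent face is

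$$
\tfrac{\sqrt3}{2}s+\tfrac12\zeta(x)\ge2R .
$$

Admissibility forces $\sqrt3\,n\ge6R$, so its depths below the three remaining faces also exceed $2R$.

An atom at depth at least $\frac32$ below a face satisfies (4) for that face. Hence $\Lambda_n$ and $\Lambda_+$ coincide within distance $R$ of $x$. There are at most $CNR$ such atoms $x$. By Lemma 2(b), up to a negligible error,

$$
M(\mathcal C)=\frac12\sum_{x\in\mathcal C\cap\Lambda_+}h_x\varepsilon_x+I,\qquad I=\sum_{x\in\mathcal C}h_xD_x^{\Lambda_+}.
$$

*Step 2: the Néel contribution.* In layer $j$, the atoms of $\mathcal C\cap\Lambda_+$ lie at the depths $\zeta_j+\frac32k$ and $\zeta_j+\frac12+\frac32k$, one of each for every $k\ge0$. Here $\zeta_j=\frac12-o_j\cdot e\le\frac32$.

The first family has sign $\eta_j$ if $e=e_i$, and sign $-\eta_j$ if $e=-e_i$. The second family has the opposite sign. Apply (7) with $s=\zeta_j$ and $a=\frac12$, noting that the terms with $k<0$ vanish. The layer contributes $\pm\eta_j/6$, and the total is $\pm w/6$.

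*Step 3: the quantum correction.* The set $\Lambda_+$ is invariant under translation by one period along the face. We may therefore move the restriction to the column from $x$ to $y$. With (iii), this gives

$$
I=\sum_{y\in\mathcal C\cap\Lambda_+}\sum_xu_y^{\Lambda_+}(x)\,h_x
=\sum_{y\in\mathcal C\cap\Lambda_+}\sum_xu_y^{\Lambda_+}(x)(h_x-h_y).
$$

All sums converge absolutely by (i). We compare $I$ with its bulk analogue

$$
I'=\sum_{y\in\mathcal C}\sum_xu_y^{\mathcal G}(x)(h_x-h_y).
$$

If $\zeta(y)\le R/2$, then $h_x=h_y$ unless $|x-y|\ge R-\zeta(y)$. By (i), these $y$ make a negligible total contribution to each sum.

If $\zeta(y)>R/2$, then $\Lambda_+$ coincides with $\mathcal G$ within distance $\zeta(y)-\frac32$ of $y$. By (ii), the two inner sums differ by at most $C\xi^7e^{-c\zeta(y)/\xi}$. The sum of this bound over these $y$ is negligible. Thus $I-I'$ is negligible.

Finally, the atoms of $\mathcal C$ in one layer and one sublattice are lattice translates of any one of them, say $y$. They lie at the depths $\zeta(y)+\frac32k$, $k\in\mathbb Z$. By (7) and (iv), their contribution to $I'$ is

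$$
-\frac23\sum_xu_y^{\mathcal G}(x)\,[\zeta(x)-\zeta(y)]=0 .
$$

Hence $I'=0$, which proves (5). ∎

## V. Density of Lee-Yang zeros

A linear response to the field cannot produce a moment that is independent of the field. In this section, we turn this observation into a lower bound on the antiferromagnetic order of the whole stack.

Let $m_x(B)=\varepsilon_x\langle S_x\rangle$ and $M_{\rm st}(B)=\sum_xm_x(B)$. The combination

$$
M_0(B)=2M_{\rm st}(B)-M_{\rm st}(2B)
$$

is the staggered moment extrapolated linearly to zero field. It vanishes for a linear paramagnet.

**Theorem 3.** *For $\Lambda_n$ with $n\ge2$, and all $U\ge0$ and $B>0$,*

$$
M_0(B)\ge|w|\,(n-C\xi\log n)-N/n. \tag{8}
$$

*If $U>0$ and $t\gamma\ne0$, then $M_{\rm st}(B)=\chi_1B-\chi_3B^3+O(B^5)$ at fixed $n$. In every A-B stacking, for all $n\ge C$,*

$$
\chi_3\ge c\,N\,n^4/(\log n)^3. \tag{9}
$$

The coefficient $\chi_3$ is a property of the zero-field system. Per atom it grows at least as $n^2/(\log n)^3$, uniformly in $U$ and $\gamma$.

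The proof uses a positive local density of Lee-Yang zeros, which takes the place of the one-electron local density of states.

**Lemma 4.** *For each $x$ there is a positive measure $\rho_x$ on $[0,\infty)$ such that*

$$
m_x(B)=\int\frac{B}{B^2+\lambda^2}\,\rho_x(d\lambda). \tag{10}
$$

*Proof.* Let $K$ be the hopping part of (1), and let $\tau=\beta/L$ for an integer $L$. In the variables (2), $K$ is a pairing term. The free-fermion theorem of Ref. [10] states that for such a term the multi-affine polynomial

$$
Q(z)={\rm Tr}\prod_{l=1}^L\Big[e^{-\tau K}\prod_{y,\alpha}z_{y\alpha l}^{\,p_{y\alpha}}\Big]
$$

has no zero when all $|z_{y\alpha l}|<1$.

We insert the interaction at one atom and one time slice. Up to a positive constant, this acts on the two corresponding variables as

$$
a_0+a_1z_1+a_2z_2+a_3z_1z_2\ \longmapsto\ a_0+\theta(a_1z_1+a_2z_2)+a_3z_1z_2,
$$

where $\theta=e^{-\tau U/2}\in(0,1]$. This classical Lee-Yang step [19] preserves the absence of zeros, for the following reason.

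On $|\omega|=1$, the function $a_0+a_3z_1z_2+a_1z_1\omega+a_2z_2/\omega$ does not vanish. Its winding number is zero, as we see by shrinking $z_1,z_2$ to 0. Thus $-(a_0+a_3z_1z_2)$ lies outside the filled, possibly degenerate, ellipse traced by $a_1z_1\omega+a_2z_2/\omega$. That ellipse contains $\theta(a_1z_1+a_2z_2)$, so the new polynomial is nonzero.

After all the insertions, write the polynomial as $A+A'z$ in any one variable. Then $|A'|\le|A|$, and

$$
\frac12-\frac{A'z}{A+A'z}=\frac{1-A'z/A}{2(1+A'z/A)}
$$

has positive real part for $|z|<1$.

Now set all variables equal to $e^{-\tau B/2}$. The expression above is the Trotter approximation to the thermal average of $\frac12-p_{x\alpha}$. Averaging over $\alpha$, we obtain an approximation to $m_x$ that is analytic with positive real part for ${\rm Re}\,B>0$.

For real $B$, it converges to $m_x(B)$ as $L\to\infty$ and then $\beta\to\infty$. These functions form a normal family, so $m_x$ extends analytically to ${\rm Re}\,B>0$ with nonnegative real part. It is real and bounded on the positive axis. The Herglotz representation therefore takes the form (10). ∎

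*Proof of Theorem 3.* By (10),

$$
q_x:=2m_x(B)-m_x(2B)=\int\frac{6B^3\,\rho_x(d\lambda)}{(B^2+\lambda^2)(4B^2+\lambda^2)}\ge0. \tag{11}
$$

Thus $M_0\ge0$, and (8) is trivial if $\xi>n$. Otherwise choose $R$ by (6). For an admissible column, Theorem 1 at the fields $B$ and $2B$ gives

$$
\sum_{x\in\mathcal C\cap\Lambda_n}h_xq_x\ \ge\ \Big|\sum_{x\in\mathcal C\cap\Lambda_n}h_x\varepsilon_xq_x\Big|\ \ge\ \frac{|w|}6-\frac{N}{6n^2}.
$$

By Step 1 above, an atom with $h_x>0$ in such a column has depth at least $2R$ below the other faces. The weights belonging to different faces therefore have disjoint supports. Summing over a maximal family of disjoint admissible columns on each of the six faces proves (8).

For $U>0$ and $t\gamma\ne0$, the graph is connected and its sublattices have equal size. By Lieb's theorem [9], the half-filled ground state at $B=0$ is unique. Its energy is therefore analytic near $B=0$, and it is even by spin-flip symmetry. By Lemma 1, $M_{\rm st}$ is minus the derivative of this energy for $B>0$. This gives the stated expansion, so $M_0(B)/6B^3\to\chi_3$ as $B\to0$.

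By (11), $M_0(B)/6B^3$ is nonincreasing in $B$. Hence $\chi_3\ge M_0(B)/6B^3$ for every $B>0$. For $w=N$, take $B=2C(\log n)/n$, with the constant $C$ of (8). For large $n$ this gives $M_0(B)\ge Nn/4$, and (9) follows. ∎

## VI. Summary

We have obtained an exact stacking rule for the edge magnetism of nanographite. Each face of a large hexagonal stack carries spin $\pm w/6$ per period, for every repulsion and every interlayer hopping. The layers reinforce one another in the A-B stacking and cancel in pairs in the A-A stacking. The moment jumps when sliding changes the shortest interlayer contacts. The preference for A-B stacking proposed in Ref. [4] thus has an exact form for large flakes, and the rule extends to other shapes through the local Lieb theorem.

The results have the following limits.

- The quantized quantity is the moment of a face, integrated over a depth that may grow as $B\to0$. We have not shown that an individual edge atom keeps a moment in this limit.
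- A vanishing face moment in the A-A stack does not exclude edge moments that alternate between layers.
- For the 24-atom flake only Proposition 1 is informative. It does not assert order along the stack at zero field.
- The hopping is bipartite. The longer interlayer hoppings of Ref. [4] that join atoms of equal sign are not covered.
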